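# A short proof that random halving is asymptotically optimal in multi-good double auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segal-Halevi, Hassidim and Aumann showed that their double auction MIDA attains nearly optimal gain from trade in large markets with several goods and gross-substitute valuations. We give a short elementary proof that uses weak duality, the law of demand, one variance computation and a leave-one-out count. The proof needs weaker hypotheses and removes the logarithm from the error term, which gives the optimal rate for this mechanism. An optional refinement makes the dependence on the number of goods polynomial.

## 1. Introduction

McAfee [4] gave a truthful prior-free double auction for one good and single-unit traders. It attains a fraction $1-1/k$ of the optimal gain from trade, where $k$ is the optimal number of deals. For one good and up to $M$ units per trader, the mechanism MUDA [2] attains $1-O(M\sqrt{\ln k/k})$.

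For $G$ goods, let $k$ and $k_{\min}$ be the largest and smallest volumes of a good in the optimal trade, and let $c=k/k_{\min}$. The main result of Segal-Halevi, Hassidim and Aumann [1, Theorems 2 and 3] is that, for gross-substitute (GS) valuations and constants $G,M$, the expected competitive ratio of MIDA is at least

$$1-18\,M^{2G+2}\,\lambda\,\frac{\ln(10Gk)}{\sqrt k}-o(1/k). \tag{1}$$

Here $\lambda=c$. One may also take $\lambda=Gh$ if the marginal gain of every deal lies in $[1,h]$.

The proof in [1] is the only one I know of. It combines Hoeffding's inequality, the demand-flow theorem for GS valuations from a companion paper [3], a union bound over the possible sets of traders whose demand changes, and a second union bound that controls the number of relevant traders. It then tunes a deviation parameter. Hsu et al. [5] study the related problem of transferring equilibrium prices between i.i.d. samples of buyers, using uniform convergence.

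**What is new.** We prove the bound $1-C\lambda/\sqrt k$, with $C=C(G,M)$, without these tools. There are three steps.

1. Few traders abandon their optimal trade at the posted prices (Lemmas 1 and 2).
2. Consequently, only traders near the end of a queue are rationed (Lemma 3).
3. By weak duality, the gains the traders would get without rationing always total at least the optimum.

For $\lambda=Gh$, a count of lost deals replaces the third step. Section 3 is the whole proof. Section 4 is optional and shows that $C\le140\,G^6M^3$ under GS.

**Credit.** The comparison with the global equilibrium and the unit-by-unit accounting come from [1]. Lemma 1 is a proximity argument in the spirit of Cook et al. [13]. Replacing a vector by a bounded one with the same sign pattern is an idea of Frank and Tardos [14]. The first step of Lemma 2 is the identity behind the sampling lemma of Gärtner and Welzl [12].

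## 2. Model and theorem

**Traders.** There are $G$ goods and finitely many traders. A *trade* is a vector $y\in\mathbb Z^G$. For a buyer, $y\in\{0,\dots,M\}^G$. For a seller with endowment $E\in\{0,\dots,M\}^G$, we require $-E\le y\le0$. Sellers may hold several goods.

Let $v_i(y)$ be the change in the value of trader $i$'s holdings, so $v_i(0)=0$. At prices $p$, define his *gain* and his best gain by

$$u_i(y,p)=v_i(y)-p\cdot y,\qquad U_i(p)=\max_y u_i(y,p)\ge0.$$

He *demands* $y$ at $p$ if $y$ attains this maximum. Trades $(y_i)_{i\in S}$ are *balanced* if they sum to zero. Their *gain from trade* (GFT) is then $\sum_i v_i(y_i)$, which equals $\sum_i u_i(y_i,p)$ for every $p$. An *equilibrium* of $S$ is a price vector together with balanced trades demanded at it.

We assume:

* **(A1)** Every set of traders has an equilibrium.
* **(A2)** Valuations are submodular: the marginal value of a unit does not increase when holdings grow.

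Both are classical consequences of GS, where, as in [1], each unit counts as a separate item [6, 7, 8]. Some condition like (A1) is needed even to define the mechanism.

**MIDA.** Independent fair coins split the traders into halves $L$ and $R$. Equilibrium prices $p^L$ and $p^R$ of the halves are computed by any rule. Then $p^R$ is posted in $L$, and $p^L$ is posted in $R$. As in [1], each trader has a unique demanded trade $d_i$ at his posted price (see Section 5 for ties). We call $d_i$ his *request*.

In each half, the sellers offer the units in their requests, and these units form the *stock*. The buyers arrive in uniformly random order, and each buys his best bundle from the remaining stock. Units of good $x$ are taken from its sellers, one seller after another, in uniformly random order.

**Parameters.** Fix an equilibrium $(p^*,(a_i))$ of the whole market. The trades $(a_i)$ form the *optimal trade*, and their GFT is $\mathrm{OPT}$. Let $k_x$ be the number of units of $x$ sold in it. Put $k=\max_x k_x\ge1$, $k_{\min}=\min_xk_x$ and $c=k/k_{\min}$.

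Executing $a_i$ one unit at a time, in the order of the goods, splits $u_i(a_i,p)$ into the *marginal gains* of its units. A *deal* pairs a bought unit with a sold unit of the same good. Its gain is the sum of the two marginal gains, and does not depend on $p$.

**Theorem.** *There is a constant $C=C(G,M)$ such that, under (A1) and (A2), MIDA satisfies the following.*

*(a) If $k_{\min}\ge1$, then $\mathbb E[\mathrm{GFT}]\ge(1-Cc/\sqrt k)\,\mathrm{OPT}$.*

*(b) If the optimal trade splits into deals with gains in $[1,h]$, then $\mathbb E[\mathrm{GFT}]\ge(1-CGh/\sqrt k)\,\mathrm{OPT}$.*

*For GS valuations one may take $C=140\,G^6M^3$.*

This implies (1) for both values of $\lambda$. Indeed, $C\le18M^{2G+2}\ln(10Gk)$ once $k$ exceeds some $k_0(G,M)$. So (1) holds with remainder $0$ for $k>k_0$ and remainder $1$ for $k\le k_0$. This is uniform in $c$ and $h$, which may grow with $k$.

With the polynomial value of $C$, the threshold $k_0$ is an absolute constant for all $G$ and all $M\ge2$, since then $140\,G^6M^3\le4480\,M^{2G+2}$. For $M=1$ it depends on $G$, as does the remainder in [1].

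## 3. Proof

We use three elementary facts.

**(F1) Weak duality.** If $(q,(b_i))$ is an equilibrium of $S$, then for every $p$,

$$\sum_{i\in S}U_i(p)\ \ge\ \sum_{i\in S}u_i(b_i,p)\ =\ \sum_{i\in S}v_i(b_i)\ =\ \sum_{i\in S}U_i(q).$$

**(F2) Law of demand.** If $i$ demands $y$ at $p$ and $y'$ at $p'$, then

$$(p'-p)\cdot(y-y')=[u_i(y,p)-u_i(y',p)]+[u_i(y',p')-u_i(y,p')]\ \ge\ 0.$$

The inequality is strict if he does not demand $y$ at $p'$.

**(F3) Partial trades.** If a demanded trade is executed one unit at a time, in any order, then each unit adds a nonnegative gain. Indeed, by (A2) a unit adds at least as much as it would if it came last, and the last unit adds a nonnegative gain by optimality.

In particular, every trader's gain in MIDA is nonnegative. For sellers this is (F3), and a buyer can always choose the empty bundle.

### 3.1 Few traders move

Write $a(S)=\sum_{i\in S}a_i$. Let $a_x^+(S)$ and $a_x^-(S)$ be the numbers of units of $x$ bought and sold by members of $S$ in the optimal trade. The sampling error is

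$$W=\sum_x\Big(\big|a_x^+(R)-\tfrac{k_x}2\big|+\big|a_x^-(R)-\tfrac{k_x}2\big|\Big).$$

It is unchanged if $R$ is replaced by $L$, and $\|a(R)\|_1=\|a(L)\|_1\le W$. Each $a_x^\pm(R)$ has mean $k_x/2$ and variance $\frac14\sum_i a_x^\pm(\{i\})^2\le Mk/4$. Hence

$$\mathbb E W\le G\sqrt{Mk}\le\sigma,\qquad\text{where }\sigma:=GM\sqrt k .$$

Say that trader $i$ *moves at* $q$ if he does not demand $a_i$ at $q$. Let $V=\{-M,\dots,M\}^G$. This set contains the difference of any two trades of one trader.

**Lemma 1.** *There is a constant $\rho=\rho(G,M)\ge1$ such that, if $q$ is an equilibrium price of a set $S$, then at most $\rho\|a(S)\|_1$ members of $S$ move at $q$.*

*Proof.* The vectors $\Delta\in\mathbb R^G$ have only finitely many sign patterns $(\operatorname{sgn}(\Delta\cdot w))_{w\in V}$. For each pattern fix a representative $r$, scaled so that every nonzero $r\cdot w$ with $w\in V$ has absolute value at least $1$. Let $\rho$ be the largest $\|r\|_\infty$ of a representative.

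Let $(q,(b_i))$ be an equilibrium of $S$, and let $r$ represent $\Delta=q-p^*$. By (F2),

$$r\cdot(a_i-b_i)\ge0\ \text{ for all }i\in S,\qquad r\cdot(a_i-b_i)\ge1\ \text{ if $i$ moves at }q. \tag{2}$$

Sum over $S$. Since $\sum_i b_i=0$, the number who move is at most $r\cdot a(S)\le\rho\|a(S)\|_1$. ∎

Lemma 1 concerns the half that sets the price. The next lemma transfers the bound to the half that faces it. Let $N$ be the number of traders who move at their posted price, that is, who have $d_i\ne a_i$. Put $\tau=|V|$.

**Lemma 2.** $\mathbb EN\le6\rho\tau\sigma$.

*Proof.* In this proof, $p^S$ denotes the price computed when the right half is $S$. The set $R\setminus i$ is independent of the coin of $i$, so

$$\Pr[i\in L\text{ and $i$ moves at }p^R]=\Pr[i\in R\text{ and $i$ moves at }p^{R\setminus i}]. \tag{3}$$

Fix $R$. For each $i\in R$ who moves at $p^{R\setminus i}$, choose an improving direction $w\in V$, so that

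$$v_i(a_i+w)-v_i(a_i)>p^{R\setminus i}\cdot w .$$

Group these traders by $w$. In a nonempty group, let $j$ be the member who minimizes $p^{R\setminus j}\cdot w$. The displayed inequality shows that every member of the group moves at the single price $p^{R\setminus j}$. By Lemma 1 applied to $R\setminus j$, the group has at most

$$1+\rho\|a(R\setminus j)\|_1\le1+\rho(W+GM)$$

members.

There are at most $\tau$ groups. Summing (3) over $i$, the expected number of traders in $L$ who move at $p^R$ is at most $\tau(1+2\rho\sigma)\le3\rho\tau\sigma$. The other half is symmetric. ∎

Put $T=W+MN$. Then

$$\mathbb ET\le7\rho\tau\,GM^2\sqrt k. \tag{4}$$

In either half, let $B_x$ and $S_x$ be the numbers of units of $x$ requested by buyers and offered by sellers. Each trader who moves changes only one of these numbers, and by at most $M$. Therefore

$$|B_x-k_x/2|+|S_x-k_x/2|\le T,\qquad\text{and in particular }\ |B_x-S_x|\le T. \tag{5}$$

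### 3.2 Few traders are rationed

In each half, a good $x$ has two *lines*: the buyers who request it and the sellers who offer it, each in their random order. A buyer is *short of* $x$ if, at his turn, he requests more of $x$ than is in stock. A seller is *short of* $x$ if some unit of $x$ that she offers stays unsold. A trader who is short of nothing executes exactly his request. Put $\kappa=(M+1)^G$.

**Lemma 3.** *A trader who is short of $x$ is among the last $\kappa T$ members of his line for $x$.*

*Proof.* Fix a half. List the goods of which some buyer is short as $x_1,\dots,x_J$, in the order in which this first happens, with ties broken arbitrarily. Let $n_j$ be the number of buyers short of at least one of $x_1,\dots,x_j$. Put $t_j=T+Mn_j$, so that $t_0=T$.

Consider the first buyer who is short of $x=x_{j+1}$. At most $n_j$ earlier buyers departed from their requests, each by at most $M$ units of $x$. By (5), the outstanding requests for $x$ therefore exceed its stock by at most $t_j$. His own request already exceeds the stock, so at most $t_j-1$ buyers follow him in the line. Thus all buyers short of $x$ are among the last $t_j$ in that line.

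This gives $n_{j+1}\le n_j+t_j$, and so $t_{j+1}\le(M+1)t_j$. Hence $t_j\le\kappa T$ for all $j\le J$, which proves the claim for buyers.

In the end only $n_J$ buyers have departed from their requests. By (5), at most $t_J\le\kappa T$ units of each good are unsold, and they belong to the last sellers in its line. ∎

### 3.3 Proof of (a)

Condition on the halves and the posted prices, and let $\delta=4GM\kappa T/k_{\min}$. We claim that each trader is short of some good with probability at most $\delta$.

This is trivial if $T>k_{\min}/4$. Otherwise, (5) shows that every line has at least $k_{\min}/(4M)$ members. A trader stands in at most $G$ lines, at a uniformly random position in each, so the claim follows from Lemma 3.

A trader who is short of nothing gains $U_i$ at his posted price, and everyone else gains at least $0$. Applying (F1) first to $R$ and then to the whole market gives

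$$\sum_{i\in L}U_i(p^R)+\sum_{i\in R}U_i(p^L)\ \ge\ \sum_{i\in L}U_i(p^R)+\sum_{i\in R}U_i(p^R)\ \ge\ \mathrm{OPT}.$$

So the conditional expectation of the GFT is at least $(1-\delta)\,\mathrm{OPT}$. By (4),

$$\mathbb E\delta\le28\rho\tau\kappa\,G^2M^3\cdot c/\sqrt k .\qquad∎$$

### 3.4 Proof of (b)

At $p^*$, each bought or sold unit of the optimal trade has nonnegative marginal gain by (F3). This gain is at most $h$, because the unit belongs to a deal of gain at most $h$. These marginal gains sum to $\mathrm{OPT}$, and $\mathrm{OPT}\ge k$.

Now pair these units afresh, forming as many deals as possible within each half. This leaves $\|a(L)\|_1+\|a(R)\|_1\le2W$ units unpaired. Discard every deal that involves a trader who moves or is short. There are $4G$ lines, so by Lemma 3 there are at most $N+4G\kappa T$ such traders, and each is in at most $GM$ deals. The number of unpaired or discarded units is therefore at most

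$$2W+2GM(N+4G\kappa T)\le10\,G^2M\kappa T.$$

A trader in a surviving deal demands and executes $a_i$ at his posted price. By (F3), his units outside surviving deals have nonnegative marginal gain at that price. All other traders also have nonnegative gain. So the GFT is at least the total gain of the surviving deals. This total does not depend on prices, and evaluating it at $p^*$ gives

$$\mathrm{GFT}\ge\mathrm{OPT}-10\,G^2M\kappa\,hT .$$

By (4) and $\mathrm{OPT}\ge k$, the expected relative loss is at most $70\rho\tau\kappa\,G^2M^3\cdot Gh/\sqrt k$. ∎

Thus (a) and (b) hold with

$$C=70\,\rho\tau\kappa\,G^2M^3, \tag{6}$$

and the proof of (1) is complete.

## 4. Optional: a polynomial constant

Under GS, the three lemmas hold with $\tau=G(G+1)$ and $\rho=\kappa=G$. Then (6) gives $C\le140\,G^6M^3$.

Let $e_1,\dots,e_G$ be the unit vectors and let $e_0=0$. For a trade $y$, put $y_0=-(y_1+\dots+y_G)$. A *swap* is a vector $e_x-e_{x'}$ with $x\ne x'$ in $\{0,\dots,G\}$. We use two standard characterizations of GS [7, 9]; see [10, 11] for the multi-unit forms.

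* **Single improvement.** A trade that is not demanded can be strictly improved by adding a swap.
* **Exchange.** Let $d,y$ be trades of $i$ with $d_x>y_x$, where $0\le x\le G$. Then for some swap $w=e_x-e_{x'}$, both $d-w$ and $y+w$ are trades, and $v_i(d)+v_i(y)\le v_i(d-w)+v_i(y+w)$.

**The constant $\tau$.** By single improvement, the directions in Lemma 2 can be chosen among the $G(G+1)$ swaps.

**The constant $\rho$.** Let $\Delta=q-p^*$. Rank the distinct numbers among $0,\Delta_1,\dots,\Delta_G$ in increasing order, and let $r_x$ be the rank of $\Delta_x$ minus the rank of $0$. Then $\|r\|_\infty\le G$. For every swap $w$, the integer $r\cdot w$ has the same sign as $\Delta\cdot w$. It suffices to prove (2) for this $r$.

Fix $i$ and put $q'=q-\varepsilon r$. Take $\varepsilon>0$ so small that $q'-p^*$ has the same signs on swaps as $\Delta$, and that $i$ moves at $q'$ if he moves at $q$. Slide the price along the segment from $p^*$ to $q'$, keeping a demanded trade, initially $a_i$.

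When the current trade is about to stop being demanded, single improvement gives a swap $w$ that leaves the gain unchanged at that price and increases it just beyond. Add $w$ to the trade. We have $(q'-p^*)\cdot w<0$, so $r\cdot w\le-1$.

The process therefore ends, with a trade $b'$ demanded at $q'$. We have $r\cdot(a_i-b')\ge0$, and $r\cdot(a_i-b')\ge1$ if $i$ moves at $q$. Finally, (F2) for $q'$ and $q$ gives $r\cdot(b'-b_i)\ge0$. This proves (2).

**The constant $\kappa$.** Suppose a buyer requests $d$, faces stock $s$ and buys $y$. We claim that if $y_x<d_x$, where $0\le x\le G$, then $x\ne0$ and $y_x=s_x$. Otherwise the bundle $y+w$ from the exchange property is in stock, so it is no better than $y$. Then $d-w$ is at least as good as $d$, contradicting the uniqueness of $d$.

So the buyer takes no more units in total than he requested, and he takes less than requested only of goods that he exhausts.

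For $1\le x\le G$, let $z_x$ be the requests for $x$ of the buyers not yet served, minus the stock of $x$. Initially $|z_x|\le T$. Serving a buyer changes $z_x$ by $y_x-d_x$. These changes have sum at most $0$, and a coordinate that decreases ends at a nonnegative value. Hence $\sum_x\max(z_x,0)$ never increases, and $-T\le z_x\le GT$ throughout.

It follows that a buyer short of $x$ is among the last $GT$ in his line, and that at most $T$ units of $x$ remain unsold. ∎

## 5. Remarks

**The rate is optimal for MIDA.** Take one good, $k$ single-unit buyers with values arbitrarily close to $2$, and $k$ single-unit sellers with values arbitrarily close to $1$. If $R$ contains $b$ buyers and $s$ sellers, the two halves allow at most $k-|b-s|$ deals. Since $\mathbb E|b-s|=\Theta(\sqrt k)$, the relative loss is $\Omega(1/\sqrt k)$.

**Ties.** Section 3 uses uniqueness of demand only to ensure that a trader who demands $a_i$ requests it, and that a buyer whose request is in stock buys it. Ties can always be broken in this way. So Section 3 also covers the GFT-maximizing tie-breaking suggested in [1].

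**Incentives.** The mechanism is unchanged, and its incentive properties [1, Theorem 1] play no role above. For completeness we give the argument, essentially that of [1]. It assumes GS valuations, single-good sellers and no ties in the buyers' choices.

All payments go from buyers to sellers, so the budget is exactly balanced. No trader affects his own posted price, and a buyer gets his best bundle from a stock that he cannot affect.

By (F3), a seller can profit from lying only if she has unsold units when truthful and the lie makes her sell more. In that case her good never runs out in the truthful run. By single improvement, which also holds for valuations restricted to a box, each buyer's choice would then be optimal even with unlimited stock of her good. So any offer larger than her truthful sales leaves all purchases, and hence her sales, unchanged.

## References

1. E. Segal-Halevi, A. Hassidim, Y. Aumann. Double auctions in markets for multiple kinds of goods. *IJCAI 2018*, 489–497. arXiv:1604.06210.
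2. E. Segal-Halevi, A. Hassidim, Y. Aumann. MUDA: a truthful multi-unit double-auction mechanism. *AAAI 2018*. arXiv:1712.06848.
3. E. Segal-Halevi, A. Hassidim, Y. Aumann. Demand-flow of agents with gross-substitute valuations. *Oper. Res. Lett.* 44 (2016), 757–760.
4. R. P. McAfee. A dominant strategy double auction. *J. Econ. Theory* 56 (1992), 434–450.
5. J. Hsu, J. Morgenstern, R. Rogers, A. Roth, R. Vohra. Do prices coordinate markets? *STOC 2016*. arXiv:1511.00925.
6. A. S. Kelso, V. P. Crawford. Job matching, coalition formation, and gross substitutes. *Econometrica* 50 (1982), 1483–1504.
7. F. Gul, E. Stacchetti. Walrasian equilibrium with gross substitutes. *J. Econ. Theory* 87 (1999), 95–124.
8. P. Milgrom, B. Strulovici. Substitute goods, auctions, and equilibrium. *J. Econ. Theory* 144 (2009), 212–247.
9. S. Fujishige, Z. Yang. A note on Kelso and Crawford's gross substitutes condition. *Math. Oper. Res.* 28 (2003), 463–469.
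10. A. Shioura, A. Tamura. Gross substitutes condition and discrete concavity for multi-unit valuations: a survey. *J. Oper. Res. Soc. Japan* 58 (2015), 61–103.
11. K. Murota. Discrete convex analysis: a tool for economics and game theory. *J. Mechanism and Institution Design* 1 (2016), 151–273. arXiv:2212.03598.
12. B. Gärtner, E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. *Discrete Comput. Geom.* 25 (2001), 569–590.
13. W. Cook, A. M. H. Gerards, A. Schrijver, É. Tardos. Sensitivity theorems in integer linear programming. *Math. Programming* 34 (1986), 251–264.
14. A. Frank, É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7 (1987), 49–65.
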